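\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\Int}{\mathbb{Z}}
\newcommand{\Vis}{\mathcal{V}}
\newcommand{\Net}{\mathcal{N}}
\newcommand{\Fam}{\mathcal{F}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\PMCN}{\texttt{PointMassMix}}
\newcommand{\Mix}{\texttt{Mix}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{cons}{Construction}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\begin{document}

\title{A Short Proof that Robust Stochastic Chemical Reaction Networks Approximate Arbitrary Distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cappelletti, Ortiz-Mu\~noz, Anderson, and Winfree proved that their point mass mixing networks are ergodic, and that the stationary marginals of these networks come arbitrarily close to any distribution on the non-negative integer lattice. We give a short proof of this theorem, for the same networks and the same rate constants. Ergodicity follows from one drift inequality. The approximation follows by equating the stationary probability fluxes into and out of a few explicit sets, with no estimate on the speed of convergence to equilibrium. The argument also gives an explicit error bound in total variation, of optimal order in the parameter of the construction.
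\end{abstract}

\section{Introduction}

When few molecules are present, a chemical reaction network (CRN) is modeled as a continuous-time Markov chain on the vectors of molecule counts. Its long-term behavior is then described by a probability distribution. The network is called \emph{robust} if this distribution is the same for all initial conditions.

Which distributions can a robust network display? Cappelletti, Ortiz-Mu\~noz, Anderson, and Winfree \cite{COAW} showed that, if some species may be hidden, \emph{every distribution can be approximated}. For each finitely supported distribution $q$ and each $\delta>0$ they built a network $\PMCN(q,\delta)$. Their main result \cite[Theorem 5]{COAW} says that this network is always robust, and that a suitable $\delta$ brings the limit distribution of its visible species as close to $q$ as desired.

The proof in \cite{COAW} follows the process through time. It computes the limit distributions of the component networks, and shows by means of super Lyapunov functions that they converge uniformly in the initial state. It then combines the components through a general mixing theorem, which rests on renewal theory, an embedded discrete-time chain, and the law of large numbers. Non-explosion is checked separately.

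Here we work directly with the stationary distribution. The observation is that, in stationarity, the set of states with exactly one hidden molecule is entered as rarely as it is left. On this set the balance equations are therefore essentially those of a birth--death chain, up to a small error \emph{whose bound does not depend on where the set is entered}. This replaces the whole analysis of mixing. The proof consists of Lemmas~\ref{lem:robust} and~\ref{lem:mass} below. The only general tools it needs are Foster's criterion and the balance of flux across a cut, and it yields an explicit error bound (Theorem~\ref{thm:mixing}). Section~\ref{sec:general}, which is not needed for the main result, shows that flux balance also shortens the proof of the general mixing theorem. We do not revisit the results of \cite{COAW} on detailed balanced networks or on uniform and Poisson components.

Networks that produce a prescribed distribution from a prescribed initial state were designed earlier by Fett, Bruck, and Riedel \cite{FBR} and by Cardelli, Kwiatkowska, and Laurenti \cite{CKL}. Plesa, Stan, Ouldridge, and Bae \cite{PSOB} later obtained mixtures of point masses with a different network, under a separation of time scales. Their controller is assumed to start with at least one controlling molecule, whereas robustness concerns all initial states. Mixtures caused by slow catalysts are also studied in \cite{ADS,PEO}. We know of no proof of the theorem considered here other than the original one.

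The constructions below are those of \cite{COAW}, and the tools are classical. Flux balance across a cut is in Kelly's book \cite[Chapter 1]{Kelly}, and has been applied to one-dimensional reaction networks by Xu, Hansen, and Wiuf \cite{XHW,HWX}. Linear Lyapunov functions whose coefficients depend on a switching environment are used by Cappelletti, Howells, and Xu \cite{CHX}, and ours is of this type. What this paper adds is the direct argument and the resulting bound.

\section{Preliminaries}

\subsection{Notation}

For $v\in\Int_{\ge0}^d$ we write $v(j)$ for the $j$th entry and $|v|=\sum_j v(j)$. The $i$th unit vector is $e_i$. Two distributions $p,q$ on $\Int_{\ge0}^d$ have the same total mass, so the positive and negative parts of $p-q$ have equal sums. Hence
\begin{equation}\label{eq:tv}
\|p-q\|_\infty=\sup_v|p(v)-q(v)|\ \le\ \|p-q\|_{\TV}=\sum_v\max\{q(v)-p(v),0\}.
\end{equation}
In particular, lower bounds on $p$ are enough to show that $p$ is close to $q$.

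\subsection{Model}

A CRN with $s$ species is given by finitely many reactions $y\to y'$, where $y\ne y'$ belong to $\Int_{\ge0}^s$, each with a rate constant $\kappa_{y\to y'}>0$. Under stochastic mass-action kinetics, this reaction moves the state $x\in\Int_{\ge0}^s$ to $x+y'-y$ at rate
\[
\kappa_{y\to y'}\prod_{k=1}^s x(k)\big(x(k)-1\big)\cdots\big(x(k)-y(k)+1\big).
\]
Let $Q(x,x')$ be the total rate of jumps from $x$ to $x'\neq x$. The resulting Markov chain has generator $Af(x)=\sum_{x'\ne x}Q(x,x')(f(x')-f(x))$, and we denote its transition probabilities by $P(x,t|x_0)$. It is \emph{non-explosive} if, from every initial state, it almost surely makes finitely many jumps in each bounded time interval. A state is \emph{reachable} from $x$ if a finite sequence of jumps with positive rates leads to it from $x$.

\subsection{Key concepts}

\begin{defn}
A CRN is \emph{robust} if there is a distribution $\pi$, its \emph{limit distribution}, such that $P(x,t|x_0)\to\pi(x)$ as $t\to\infty$ for all $x,x_0\in\Int_{\ge0}^s$. The marginal of $\pi$ on a set $\Vis$ of \emph{visible} species is denoted by $\pi_\Vis$. A class of robust CRNs is \emph{universally approximating} if, for every $d\ge1$, every distribution $q$ on $\Int_{\ge0}^d$, and every $\varepsilon>0$, some member has a set $\Vis$ of $d$ species with $\|\pi_\Vis-q\|_\infty<\varepsilon$.
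\end{defn}

We quote Foster's criterion in the following form.

\begin{lem}[Meyn and Tweedie \cite{MT}]\label{lem:foster}
Suppose that some state $z$ is reachable from every state. Suppose also that some function $W\ge0$ satisfies $W(x)\to\infty$ as $|x|\to\infty$, and $AW\le-1$ outside a finite set. Then the CRN is non-explosive and robust, and its limit distribution is stationary.
\end{lem}

This is the countable-state case of the non-explosion and ergodicity criteria in \cite[Sections 2 and 5]{MT}. The hypothesis there that compact sets be petite for a skeleton chain holds because $P(z,1|x)>0$ for all $x$.

Given a stationary distribution $\pi$, the \emph{flux} between disjoint sets of states $S$ and $S'$ is
\[
\Phi(S,S')=\sum_{x\in S}\sum_{x'\in S'}\pi(x)Q(x,x')\in[0,\infty].
\]
The next fact is standard. We include a proof because our sets are infinite and our rates are unbounded.

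\begin{lem}\label{lem:cut}
For a non-explosive chain with stationary distribution $\pi$, every set of states $S$ satisfies $\Phi(S,S^c)=\Phi(S^c,S)$.
\end{lem}
\begin{proof}
Start the chain from $\pi$. The numbers of exits from $S$ and of entrances to $S$ up to time $t$ have expectations $t\Phi(S,S^c)$ and $t\Phi(S^c,S)$. Exits and entrances alternate, so the two numbers differ by at most one. Divide by $t$ and let $t\to\infty$.
\end{proof}

\section{Main Results}

\begin{cons}[Point mass mixing network, {\cite[Construction 5]{COAW}}]\label{cons:pmm}
Let $q$ be a distribution on $\Int_{\ge0}^d$ with finite support $\{x_1,\dots,x_m\}$, and let $\delta>0$. The CRN $\PMCN(q,\delta)$ has the following species and reactions.
\begin{itemize}
\item The visible species are $\Vis=\{V_1,\dots,V_d\}$, and the hidden species are $H_1,\dots,H_m$.
\item For $1\le i\le m$ and $1\le j\le d$, the reactions are
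\begin{align*}
0&\xrightleftharpoons[\delta]{\delta^2q(x_i)}H_i,\\
H_i&\xrightarrow{1}H_i+V_j&&\text{if }x_i(j)\ge1,\\
H_i+(x_i(j)+1)V_j&\xrightarrow{2d/\delta}H_i+x_i(j)V_j,\\
H_i+2V_j&\xrightarrow{1}H_i&&\text{if }x_i(j)=0.
\end{align*}
\hfill$\triangle$
\end{itemize}
\end{cons}

We write states as $(v,h)\in\Int_{\ge0}^d\times\Int_{\ge0}^m$. Hidden molecules are created at total rate $\delta^2$, and each is destroyed at rate $\delta$, whatever the value of $v$. With $a=x_i(j)$, each molecule of $H_i$ raises $v(j)$ by one at rate $\1_{\{a\ge1\}}$ and lowers it at total rate $r_a(v(j))$, where
\[
r_a(n)=\frac{2d}{\delta}\,n(n-1)\cdots(n-a)+\1_{\{a=0\}}\,n(n-1).
\]
Such a downward jump never lands below $a$. When $h=0$, the visible counts are frozen.

\begin{lem}\label{lem:robust}
For every $\delta>0$, the CRN $\PMCN(q,\delta)$ is non-explosive and robust.
\end{lem}
\begin{proof}
The state $(x_1,0)$ is reachable from every state: create a molecule of $H_1$, use it to bring each $v(j)$ to $x_1(j)$ by unit steps, and destroy all hidden molecules.

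Each $r_a$ grows at least quadratically. Hence there is a constant $B>0$ such that, for all $i$ and $v$, the drift of $|v|$ due to one molecule of $H_i$ is at most
\[
d-\sum_{j=1}^d r_{x_i(j)}(v(j))\le B-(1+\delta)|v|.
\]
Let $C=(B+1)/\delta$ and
\[
W(v,h)=\big(1+\1_{\{h=0\}}\big)|v|+C|h|.
\]
Then $AW(v,0)=\delta^2(C-|v|)$, while for $h\neq0$
\[
AW(v,h)\le|h|\big(B-(1+\delta)|v|\big)+\delta|v|\1_{\{|h|=1\}}+C\big(\delta^2-\delta|h|\big)\le C\delta^2-|v|-|h|.
\]
Thus $AW\le-1$ outside a finite set, and Lemma~\ref{lem:foster} applies.
\end{proof}

\begin{lem}\label{lem:mass}
Let $0<\delta\le1$, and let $\pi$ be the limit distribution of $\PMCN(q,\delta)$. Then, for every $i$,
\[
\pi(x_i,0)\ge q(x_i)\big(1-(1+5d+2|x_i|)\,\delta\big).
\]
\end{lem}
\begin{proof}
The hidden counts are independent immigration--death processes, so under $\pi$ they are independent Poisson variables with means $\delta q(x_1),\dots,\delta q(x_m)$. The layer $L=\{(v,h):h=e_i\}$ therefore has mass
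\[
w=\pi(L)=\delta q(x_i)e^{-\delta}.
\]
From each of its states, $L$ is left at rate $\delta+\delta^2\le2\delta$. By Lemma~\ref{lem:cut}, the total flux into $L$ is at most $2\delta w$. By the same lemma, every $S\subseteq L$ then satisfies
\begin{equation}\label{eq:key}
\Phi(S,S^c)\le\Phi(L\setminus S,S)+2\delta w.
\end{equation}

Fix $j$, and let $a=x_i(j)$ and $p(n)=\pi\{(v,h)\in L:v(j)=n\}$. We bound $p(n)$ for each $n\ne a$.
\begin{itemize}
\item For $n<a$, take $S=L\cap\{v(j)\le n\}$. Production of $V_j$ carries a flux $p(n)$ out of $S$, and no jump leads from $L\setminus S$ to $S$. So \eqref{eq:key} gives $p(n)\le2\delta w$.
\item For $n>a$, take $S=L\cap\{v(j)\ge n\}$. Every downward jump from $v(j)=n$ leaves $S$, and the only way from $L\setminus S$ to $S$ is production of $V_j$ at $v(j)=n-1$. So \eqref{eq:key} gives
\[
r_a(n)\,p(n)\le\1_{\{a\ge1\}}\,p(n-1)+2\delta w.
\]
If $a=0$, then $r_a(n)\ge n^2$ and the right side is $2\delta w$. If $a\ge1$, then $r_a(n)\ge 2n(n-1)/\delta\ge n^2/\delta$ and the right side is at most $3w$. In both cases $p(n)\le3\delta w/n^2$.
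\end{itemize}
Since $\sum_{n\ge1}n^{-2}<5/3$, we obtain $\sum_{n\ne a}p(n)\le(5+2a)\delta w$. A union bound over $j$ yields
\[
\pi(x_i,e_i)\ge w\big(1-(5d+2|x_i|)\,\delta\big).
\]

Finally, the flux out of the single state $(x_i,0)$ is $\delta^2\pi(x_i,0)$, and the flux into it is at least $\delta\pi(x_i,e_i)$. Hence
\[
\pi(x_i,0)\ge\frac{\pi(x_i,e_i)}{\delta}\ge q(x_i)\,e^{-\delta}\big(1-(5d+2|x_i|)\,\delta\big),
\]
and the claim follows from $1-\delta\le e^{-\delta}\le1$.
\end{proof}

The two lemmas give the main theorem of \cite{COAW}, with an explicit bound.

\begin{thm}\label{thm:mixing}
Let $d\ge1$ and let $q$ be a finitely supported distribution on $\Int_{\ge0}^d$. For every $\delta>0$, (i) the CRN $\PMCN(q,\delta)$ is robust, and (ii) its limit distribution satisfies
\[
\|\pi_\Vis-q\|_\infty\le\|\pi_\Vis-q\|_{\TV}\le\Big(1+5d+2\sum_v|v|\,q(v)\Big)\,\delta.
\]
In particular, given $\varepsilon>0$, we have $\|\pi_\Vis-q\|_\infty<\varepsilon$ for all sufficiently small $\delta$.
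\end{thm}
\begin{proof}
Part (i) is Lemma~\ref{lem:robust}. Part (ii) is trivial for $\delta>1$. For $\delta\le1$, use $\pi_\Vis(x_i)\ge\pi(x_i,0)$ and insert Lemma~\ref{lem:mass} into \eqref{eq:tv}.
\end{proof}

As in \cite[Theorem 6]{COAW}, truncation removes the restriction on the support.

\begin{thm}\label{thm:universal}
Robust CRNs form a universally approximating class.
\end{thm}
\begin{proof}
Let $q$ be any distribution on $\Int_{\ge0}^d$ and let $0<\varepsilon<1$. Choose a finite set $F$ with $q(F)>1-\varepsilon/2$, and let $q'$ be $q$ conditioned on $F$. Then $\|q'-q\|_{\TV}=1-q(F)<\varepsilon/2$. By Theorem~\ref{thm:mixing}, the robust CRN $\PMCN(q',\delta)$ satisfies $\|\pi_\Vis-q'\|_{\TV}<\varepsilon/2$ for small $\delta$. The triangle inequality and \eqref{eq:tv} finish the proof.
\end{proof}

\begin{rmk}
The bound in Theorem~\ref{thm:mixing} depends on $q$ only through its dimension and its mean. The order $\delta$ cannot be improved in general. Take $d=1$ and $q(1)=1$. Then $\pi$ is the product of a Poisson law for $H_1$ and the stationary law of the birth--death chain with rates $1$ and $r_1(n)$, as one checks by detailed balance. So $\pi_\Vis(2)=\delta\pi_\Vis(1)/4\sim\delta/4$ as $\delta\to0$, whereas $q(2)=0$.\hfill$\triangle$
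\end{rmk}

\section{More general constructions}\label{sec:general}

In \cite{COAW} the hidden species are also used to switch between arbitrary networks.

\begin{cons}[Mixing network, {\cite[Construction 7]{COAW}}]
Let $\Fam=(\Net_1,\dots,\Net_m)$ be CRNs on the species $\Vis=\{V_1,\dots,V_d\}$. Let $\zeta(1),\dots,\zeta(m)$ be positive numbers with sum one, and let $\delta>0$. The CRN $\Mix(\Fam,\zeta,\delta)$ has the following species and reactions.
\begin{itemize}
\item The species are $V_1,\dots,V_d,H_1,\dots,H_m$.
\item For each $i$ there is a pair $0\xrightleftharpoons[\delta]{\delta^2\zeta(i)}H_i$, and for each reaction $y\xrightarrow{\kappa}y'$ of $\Net_i$ there is a reaction $H_i+y\xrightarrow{\kappa}H_i+y'$.\hfill$\triangle$
\end{itemize}
\end{cons}

The following is \cite[Theorem 8]{COAW}, stated in total variation. Condition \eqref{eq:uniform} is the assumption made there that all mixing times are finite.

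\begin{thm}\label{thm:general}
Suppose that each $\Net_i$ is robust, and that its transition probabilities $P_i$ and limit distribution $\pi_i$ satisfy
\begin{equation}\label{eq:uniform}
\lim_{t\to\infty}\ \sup_{u}\|P_i(\cdot,t|u)-\pi_i\|_\infty=0.
\end{equation}
Suppose also that $\Mix(\Fam,\zeta,\delta)$ is non-explosive for every $\delta>0$. Then it is robust for every $\delta>0$, and its limit distribution $\pi^\delta$ satisfies
\[
\lim_{\delta\to0}\Big\|\pi^\delta_\Vis-\sum_{i=1}^m\zeta(i)\pi_i\Big\|_{\TV}=0.
\]
\end{thm}

Appendix~\ref{app} contains the proof. The family $\Fam$ is fixed here, whereas the catalyzed networks in Construction~\ref{cons:pmm} vary with $\delta$. To reach Theorem~\ref{thm:mixing} by this route, one must also control their mixing times as $\delta\to0$. That question does not arise in Lemma~\ref{lem:mass}.

\begin{thebibliography}{99}

\bibitem{ADS} M.~A. Al-Radhawi, D.~Del Vecchio, and E.~D. Sontag. Multi-modality in gene regulatory networks with slow promoter kinetics. arXiv:1705.02330.

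\bibitem{CHX} D.~Cappelletti, A.~S. Howells, and C.~Xu. Stability of randomly switching stochastic reaction networks with asymptotically linear transition rates. arXiv:2507.09421.

\bibitem{COAW} D.~Cappelletti, A.~Ortiz-Mu\~noz, D.~F. Anderson, and E.~Winfree. Stochastic chemical reaction networks for robustly approximating arbitrary probability distributions. \emph{Theoretical Computer Science}, 801:64--95, 2020. Results are cited by their numbers in arXiv:1810.02854.

\bibitem{CKL} L.~Cardelli, M.~Kwiatkowska, and L.~Laurenti. Programming discrete distributions with chemical reaction networks. \emph{Natural Computing}, 17:131--145, 2018.

\bibitem{FBR} B.~Fett, J.~Bruck, and M.~D. Riedel. Synthesizing stochasticity in biochemical systems. In \emph{Proceedings of the 44th Design Automation Conference}, 2007.

\bibitem{HWX} M.~C. Hansen, C.~Wiuf, and C.~Xu. Stationary measures of continuous time Markov chains with applications to stochastic reaction networks. arXiv:2312.06186.

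\bibitem{Kelly} F.~P. Kelly. \emph{Reversibility and Stochastic Networks}. Wiley, 1979.

\bibitem{MT} S.~P. Meyn and R.~L. Tweedie. Stability of Markovian processes III: Foster--Lyapunov criteria for continuous-time processes. \emph{Advances in Applied Probability}, 25:518--548, 1993.

\bibitem{Norris} J.~R. Norris. \emph{Markov Chains}. Cambridge University Press, 1997.

\bibitem{PEO} T.~Plesa, R.~Erban, and H.~G. Othmer. Noise-induced mixing and multimodality in reaction networks. arXiv:1801.09200.

\bibitem{PSOB} T.~Plesa, G.-B. Stan, T.~E. Ouldridge, and W.~Bae. Robust control of biochemical reaction networks via stochastic morphing. arXiv:1908.10779.

\bibitem{XHW} C.~Xu, M.~C. Hansen, and C.~Wiuf. The asymptotic tails of limit distributions of continuous time Markov chains. arXiv:2007.11390.

\end{thebibliography}

\appendix
\section{Proof of Theorem~\ref{thm:general}}\label{app}

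Let $\theta=\delta+\delta^2$ and
\[
\rho_i(v)=\inf_u\int_0^\infty\theta e^{-\theta t}P_i(v,t|u)\,dt.
\]
By \eqref{eq:uniform}, for every $\eta>0$ there is a finite $\tau$, independent of $\delta$, such that $\rho_i(v)\ge e^{-\theta\tau}(\pi_i(v)-\eta)$. Hence $\rho_i(v)>0$ whenever $\pi_i(v)>0$, and $\liminf_{\delta\to0}\rho_i(v)\ge\pi_i(v)$.

During a visit to the layer $L_i=\{h=e_i\}$, the visible counts evolve as in $\Net_i$ for an independent exponential time of rate $\theta$. Independently, the visit ends with the destruction of $H_i$ with probability $\delta/\theta$. So, conditionally on the history up to its start,
\begin{equation}\label{eq:visit}
\text{a visit to $L_i$ ends with a jump to $(v,0)$ with probability at least }\delta\rho_i(v)/\theta.
\end{equation}

For robustness we use repeated trials, as in \cite{COAW}. Choose $v$ with $\pi_1(v)>0$, and let $\alpha=\delta\rho_1(v)/\theta>0$. Let $T_1<T_2<\cdots$ be the times of the jumps into $L_1$ from outside. The hidden counts form an irreducible positive recurrent chain. Thus $E[T_1]<\infty$ from every initial state, and given the history up to $T_k$, the gap $T_{k+1}-T_k$ has a constant finite mean $\mu$. By \eqref{eq:visit}, the expected time of the first jump to $(v,0)$ is at most
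\[
E[T_1]+\mu\sum_{k\ge1}(1-\alpha)^{k-1}<\infty.
\]
Hence $(v,0)$ is positive recurrent and is hit almost surely from every state. Robustness follows from the strong Markov property and the convergence theorem for irreducible positive recurrent chains \cite[Section 3.6]{Norris}, applied to the class of $(v,0)$.

Now let $v$ be arbitrary, and start the chain from $\pi^\delta$. The layer $L_i$ has mass $w_i=\delta\zeta(i)e^{-\delta}$. By Lemma~\ref{lem:cut}, the expected number of visits to it that begin in $(0,t]$ is $t\theta w_i$. At most one of them is unfinished at time $t$, so \eqref{eq:visit} gives
\[
t\,\Phi\big(L_i,\{(v,0)\}\big)\ge t\,\delta w_i\rho_i(v)-1.
\]
Divide by $t$, let $t\to\infty$, and sum over $i$. Since the flux out of $(v,0)$ is $\delta^2\pi^\delta(v,0)$, we obtain
\[
\pi^\delta_\Vis(v)\ge\pi^\delta(v,0)\ge e^{-\delta}\sum_{i=1}^m\zeta(i)\rho_i(v).
\]
With $q=\sum_i\zeta(i)\pi_i$, it follows that $\max\{q(v)-\pi^\delta_\Vis(v),0\}\to0$ as $\delta\to0$ for each $v$. These terms are bounded by $q(v)$, so dominated convergence in \eqref{eq:tv} completes the proof.\hfill$\square$

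\end{document}
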